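\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ad}{Ad}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Ints}{\mathbb{Z}}
\newcommand{\qx}{\mathbf{i}}
\newcommand{\qy}{\mathbf{j}}
\newcommand{\qz}{\mathbf{k}}
\newcommand{\Rnat}{R_\pi^\natural}

\begin{document}

\title{A Whitney sphere and instanton generators for knots in lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Boozer's theorem that generators for the singular instanton homology of a knot in a lens space are obtained by intersecting two Lagrangians in the traceless character variety of the twice-punctured torus. We normalize the two anticommuting holonomies of the earring, after which the perturbed character variety of the solid torus is the equator of $SU(2)$, cut out transversely by one equation. Four invariant functions turn its restriction to the boundary into a Whitney immersion. The argument needs no coordinates on the character variety of the torus and no expansion in the perturbation parameter, and it also applies at the double point.
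\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Kronheimer and Mrowka associate to a knot $K$ in a closed oriented 3-manifold $Y$ its reduced singular instanton homology $I^\natural(Y,K)$ \cite{KM1,KM2}. The generators of the chain complex are the critical points of a Chern-Simons functional, perturbed so that they are nondegenerate. A generic perturbation will do, but to list the generators one needs an explicit one. Hedden, Herald, and Kirk found such a perturbation for many knots in $S^3$, supported in a ball that meets the knot in two trivial arcs \cite{HHK}. Boozer carried their construction over to lens spaces \cite{Boozer}. Our purpose is to give a simpler proof of his theorem.

The setting is as follows. A Heegaard torus $T^2$ meeting $K$ in two points divides $(Y,K)$ into solid tori with arcs, $(U_1,A_1)$ and $(U_2,A_2)$. The arc $A_1$ is unknotted and $A_2$ is arbitrary. In $U_1$ we place an \emph{earring}, namely a small circle $H$ linking $A_1$ and an arc $W$ from $A_1$ to $H$. We also place a perturbation loop $P$, which runs once around $U_1$ and passes through $H$. We consider $SU(2)$-representations of the complement of these curves subject to three constraints: meridians of $K$ and $H$ are traceless, the meridian of $W$ goes to $-1$, and the meridian and longitude of $P$ satisfy
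\begin{align}
  \label{eqn:pert}
  \rho(\mu_P) = \exp(\epsilon \im \rho(\lambda_P)).
\end{align}
Here $\im$ is the imaginary part of a quaternion. Throughout, $\epsilon$ is any number with $0<\epsilon<\pi$.

The conjugacy classes of such representations form the character variety $\Rnat(Y,K)$. Applying the same definition to the two solid tori and to the Heegaard torus, with whichever curves they contain, gives three more character varieties and two restriction maps:
\begin{align*}
  \Rnat(U_1,A_1) \xrightarrow{\ r_1\ } R(T^2,2) \xleftarrow{\ r_2\ } R(U_2,A_2).
\end{align*}
The images of $r_1$ and $r_2$ are the Lagrangians $L_1^\pi$ and $L_2$. (The name is justified by \cite{CHK}; we will not use the symplectic form.) At each point of a character variety, the solutions of the linearized equations modulo infinitesimal conjugation form a vector space $H^1_c$. The point is \emph{regular} if $\dim H^1_c$ equals the local dimension of the variety.

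From gauge theory we use only the standard dictionary that is also the starting point of \cite{Boozer} (see \cite[Section 3]{KM1}, \cite{KM2,HHK,Donaldson}):
\begin{itemize}
\item The critical points of the perturbed functional, up to gauge equivalence, are the points of $\Rnat(Y,K)$. A critical point is nondegenerate exactly when $H^1_c=0$.
\item If all the critical points are nondegenerate, then they are a \emph{generating set}; that is, a basis of a chain complex whose homology is $I^\natural(Y,K)$.
\end{itemize}

The substance of the matter lies in the perturbed solid torus. We prove:

\begin{theorem}
\label{theorem:sphere}
The character variety $\Rnat(U_1,A_1)$ is a 2-sphere, and all of its points are regular. The map $r_1$ immerses this sphere in the nonabelian locus of $R(T^2,2)$, which is a 4-manifold consisting of regular points. It identifies the two poles and is otherwise injective. The two sheets at the double point are transverse.
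\end{theorem}

From this we deduce the main theorem:

\begin{theorem}
\label{theorem:main}
Restriction to the solid tori is a bijection
\begin{align*}
  \Rnat(Y,K) \rightarrow \Rnat(U_1,A_1) \times_{R(T^2,2)} R(U_2,A_2), \qquad [\rho] \mapsto ([\rho_1],[\rho_2]).
\end{align*}
Suppose that $[\rho_2]$ is a regular point at which $r_2$ is an immersion. Then $[\rho]$ is nondegenerate if and only if $r_1$ and $r_2$ are transverse at $([\rho_1],[\rho_2])$.
\end{theorem}

When $A_2$ is unknotted too, the splitting exhibits $K$ as a \emph{$(1,1)$-knot}.

\begin{corollary}
\label{cor:generators}
Suppose that $r_2$ is injective, and that each point of $L_1^\pi \cap L_2$ comes from a regular point of $R(U_2,A_2)$ at which $r_2$ is an immersion. These conditions always hold if $A_2$ is unknotted. If $L_2$ is transverse to every sheet of $L_1^\pi$ that it meets, then $\Rnat(Y,K)$ is a generating set for $I^\natural(Y,K)$ with $|L_1^\pi \cap L_2|$ elements, where the double point is counted twice if it lies on $L_2$.
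\end{corollary}

\begin{proof}
By Theorem \ref{theorem:sphere}, the fiber product has one point over each point of $L_1^\pi \cap L_2$, except that it has two over the double point. By Theorem \ref{theorem:main} these are all the critical points, and they are nondegenerate. The assertion about unknotted arcs is Lemma \ref{lemma:disk} together with Lemma \ref{lemma:reg-disk}.
\end{proof}

These statements contain Theorems 1.4 and 1.6 and Corollaries 1.5, 1.7, and 1.10 of \cite{Boozer}. There $\epsilon$ is taken sufficiently small, and the immersion property and the nondegeneracy criterion are asserted only away from the double point.

Boozer's proof, whose description of the sphere is used again in \cite{Boozer2}, begins by normalizing the meridian of the knot. He divides $R(T^2,2)$ into two pieces and checks the immersion property on each. For regularity he changes to an algebraic perturbation, expands the linearized equations in $\epsilon$, and determines the ranks of families of $9 \times 12$ and $2 \times 9$ matrices by long calculations that are not printed. We normalize instead the meridian and longitude of $H$. These anticommute, so they are rigid, even to first order. The only remaining unknown is $\rho(\lambda_P)$, and the only remaining equation is that a positive multiple of one of its coordinates vanishes. This gives the sphere and its regularity together, and the properties of $r_1$ can be read from the single formula (\ref{eqn:whitney}).

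That normalization and that formula are our contribution. The other ingredients are known. The rigidity of an anticommuting pair underlies the use of the earring in \cite{KM2}. The form (\ref{eqn:pert}) of the sine perturbation is used in \cite{CHKK}. Separating the points of the sphere by trace functions is Boozer's idea, although his functions differ from ours. Our gluing step is his Mayer-Vietoris argument, itself adapted from \cite{AM}, written in terms of cocycles. The two dimension counts by Poincar\'e duality are of the kind found in \cite{Goldman,HK,CHK}, and we prove them in full. Generic perturbations of tangles are treated in \cite{HK,DS}; those results do not describe the particular perturbation considered here.

The normalization also reduces Boozer's rank bounds \cite[Theorems 1.11 and 1.12]{Boozer} to a few lines, and removes his assumptions that $q=1$ and $4 \nmid p$ in the case of the unknot:

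\begin{theorem}
\label{theorem:examples}
Let $p \geq 1$. Let $K$ be either the unknot in $Y=L(p,q)$, or the simple knot in $Y=L(p,1)$ with homology class $1 \in \Ints_p$. Then $I^\natural(Y,K)$ has a generating set with $p$ elements, and hence has rank at most $p$.
\end{theorem}

These ranks are known by other methods \cite{Scaduto,LY}. None of our arguments requires Boozer's description of the topology of $R(T^2,2)$, but for completeness we give a short proof of it in the Appendix.

\section{The group $SU(2)$}

We regard $SU(2)$ as the unit quaternions and its Lie algebra $\mathfrak{g}$ as the imaginary quaternions. Conjugation preserves real parts and the Euclidean inner product $\langle\,\cdot\,,\,\cdot\,\rangle$, and it acts on $\mathfrak{g}$ as the rotation group $SO(3)=SU(2)/\{\pm 1\}$. An element $a \in SU(2)$ is traceless when $\re a = 0$, or equivalently when $a^{-1}=-a$. Two quaternions commute exactly when their imaginary parts are linearly dependent. Hence a nonabelian representation has stabilizer $\{\pm 1\}$ and fixes no nonzero vector of $\mathfrak{g}$.

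\begin{lemma}
\label{lemma:rigid}
Each solution $(h,c) \in SU(2)^2$ of $hc+ch=0$ is carried to $(\qx,\qz)$ by a unique element of $SO(3)$. Each solution of the linearized equation is the infinitesimal conjugation by a unique element of $\mathfrak{g}$.
\end{lemma}

\begin{proof}
Each of $h$ and $c$ is conjugate to its negative, so both are imaginary. For a quaternion $q$ and an imaginary quaternion $e$ we have
\begin{align*}
  qe+eq = 2(\re q)\,e - 2\langle q,e\rangle.
\end{align*}
Thus the solutions are the orthonormal pairs in $\mathfrak{g}$, on which $SO(3)$ acts freely and transitively. By the same identity, the linearized equation at $(\qx,\qz)$ is
\begin{align*}
  (\re \dot h)\,\qz + (\re \dot c)\,\qx - \bigl(\langle \dot h,\qz\rangle + \langle \dot c,\qx\rangle\bigr) = 0,
\end{align*}
where $\dot h \perp \qx$ and $\dot c \perp \qz$. These are three independent conditions on six unknowns. The solution space therefore coincides with the three-dimensional tangent space of the orbit.
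\end{proof}

\section{Character varieties}

\subsection{The character variety $R(T^2,2)$}

Let $\Sigma$ be the Heegaard torus with small open disks about the two points of $K$ removed. Writing $[A,B]=ABA^{-1}B^{-1}$, we have
\begin{align*}
  \pi_1(\Sigma) = \langle A,B,a,b \mid [A,B]ab=1\rangle,
\end{align*}
where $A$ and $B$ are a longitude and meridian of $U_1$, and $a$ and $b$ encircle the punctures. We denote a loop and its image in $SU(2)$ by the same letter. A point of $R(T^2,2)$ is then the conjugacy class of a quadruple $(A,B,a,b)$ with $[A,B]ab=1$ and $\re a=\re b=0$.

Set $c=aB$ and $v=\im B$. The components of $A$ along $-1$, $c$, $v$, and $vc$ are invariant under conjugation, so they define a map
\begin{align*}
  \Phi:R(T^2,2) \rightarrow \Reals^4, \qquad
  \Phi = \bigl(-\re A,\ \langle A,c\rangle,\ \langle A,v\rangle,\ \langle A,vc\rangle\bigr).
\end{align*}

\subsection{The unperturbed character variety of an unknotted arc}

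\begin{lemma}
\label{lemma:disk}
If $A_2$ is unknotted, then $R(U_2,A_2)$ is a closed disk whose interior is the nonabelian locus, and $r_2$ is injective.
\end{lemma}

\begin{proof}
The group $\pi_1(U_2-A_2)$ is free on a longitude $A'$ of $U_2$ and a meridian $a'$ of $A_2$. Both loops can be drawn on $\Sigma$, so $\pi_1(\Sigma) \rightarrow \pi_1(U_2-A_2)$ is onto and $r_2$ is injective. Conjugate so that $a'=\qx$, and write $A'=z+z'\qy$ with $z,z' \in \Reals \oplus \Reals\qx$. The stabilizer of $\qx$ fixes $z$ and rotates $z'$. Thus $z$ identifies $R(U_2,A_2)$ with the unit disk, and the representation is nonabelian exactly when $z' \neq 0$.
\end{proof}

\subsection{The perturbed character variety $\Rnat(U_1,A_1)$ and Lagrangian $L_1^\pi$}

We position the curves as in \cite[Section 3.3]{Boozer}. The fundamental group of their complement in $U_1$ is generated by $A$, $B$, $a$, $b$ and the meridians $h$ and $w$ of $H$ and $W$. The loop $P$ has meridian $B$ and longitude $\lambda=h^{-1}A$. The diagram gives the relations $hw(aB)=(aB)h$ and $b=ha^{-1}w^{-1}h^{-1}$. After substituting $w=-1$, the definition of the perturbed variety reads as follows.

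\begin{definition}
The space $\Rnat(U_1,A_1)$ consists of the conjugacy classes of solutions in $SU(2)$ of
\begin{gather}
  \label{eqn:defs}
  A=h\lambda, \qquad B=\exp(\epsilon\im\lambda), \qquad a=cB^{-1}, \qquad b=-ha^{-1}h^{-1}, \\
  \label{eqn:conditions}
  hc+ch=0, \qquad \re h=0, \qquad \re a=0.
\end{gather}
The map $r_1$ sends a solution to the class of $(A,B,a,b)$.
\end{definition}

The equations (\ref{eqn:defs}) only express $A$, $B$, $a$, $b$ as smooth functions of $(h,c,\lambda)$. We therefore take $(h,c,\lambda) \in SU(2)^3$ as the unknowns and (\ref{eqn:conditions}) as the equations. With $s=|\im\lambda| \leq 1$, we have
\begin{align*}
  B=\kappa+\sigma\im\lambda, \qquad \kappa=\cos\epsilon s, \qquad \sigma=\frac{\sin\epsilon s}{s}.
\end{align*}
Both $\kappa$ and $\sigma$ are power series in $s^2$, hence smooth functions of $\lambda$. Since $0<\epsilon<\pi$, we have $\sigma>0$ everywhere.

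\begin{theorem}
\label{theorem:equator}
The assignment $(t,x,y) \mapsto (h,c,\lambda)=(\qx,\ \qz,\ t+x\qx+y\qy)$ is a homeomorphism from the unit sphere $S^2 \subset \Reals^3$ to $\Rnat(U_1,A_1)$. The boundary holonomies are
\begin{align}
  \label{eqn:boundary}
  \begin{aligned}
  A &= -x+t\qx+y\qz, &\qquad B &= \kappa+\sigma(x\qx+y\qy), \\
  a &= \sigma y\qx-\sigma x\qy+\kappa\qz, &\qquad b &= \sigma y\qx+\sigma x\qy-\kappa\qz.
  \end{aligned}
\end{align}
\end{theorem}

\begin{proof}
By Lemma \ref{lemma:rigid}, each conjugacy class has exactly one representative with $(h,c)=(\qx,\qz)$. This takes care of the first two equations in (\ref{eqn:conditions}). Writing $\lambda=t+x\qx+y\qy+u\qz$, we find
\begin{align}
  \label{eqn:a}
  a=\qz B^{-1}=\sigma u+\sigma y\qx-\sigma x\qy+\kappa\qz.
\end{align}
The third equation is thus $\sigma u=0$; that is, $u=0$. Our assignment is therefore a continuous bijection from a compact space to a Hausdorff space. The formulas for $A$ and $b$ follow from $A=\qx\lambda$ and $b=\qx a\qx^{-1}$.
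\end{proof}

We call $(\pm 1,0,0)$ the \emph{poles}. On the sphere we have $c=\qz$, $v=\sigma(x\qx+y\qy)$, and $vc=\sigma(y\qx-x\qy)$. Taking inner products with $A$ gives
\begin{align}
  \label{eqn:whitney}
  (\Phi \circ r_1)(t,x,y)=(x,\ y,\ \sigma tx,\ \sigma ty).
\end{align}
Apart from the positive factor $\sigma$, this is Whitney's immersion of $S^2$ in $\Reals^4$.

\begin{theorem}
\label{theorem:L1}
Every point of $L_1^\pi$ is nonabelian. The map $r_1$ identifies the poles and no other pair of points. The map $\Phi \circ r_1$ is an immersion, and its tangent planes at the two poles span $\Reals^4$.
\end{theorem}

\begin{proof}
At the poles $(A,B,a,b)=(\pm\qx,1,\qz,-\qz)$. These two quadruples are nonabelian, and conjugation by $\qz$ exchanges them. Elsewhere $v$ is nonzero and perpendicular to $c$, so $B$ does not commute with $c=aB$.

The first two entries of (\ref{eqn:whitney}) determine $x$, $y$, and $|t|$. Away from the poles the last two determine the sign of $t$. So no other points are identified.

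Suppose the derivative of (\ref{eqn:whitney}) kills a tangent vector $(\dot t,\dot x,\dot y)$. Then $\dot x=\dot y=0$, and tangency to the sphere gives $t\dot t=0$. If $t=0$, the last two entries have derivative $\sigma\dot t\,(x,y)$ with $(x,y) \neq 0$. In either case $\dot t=0$. Finally, the tangent planes at the poles are $\{(\xi,\pm\epsilon\xi) \mid \xi \in \Reals^2\}$, and these span $\Reals^4$.
\end{proof}

\section{Nondegeneracy}

\subsection{Constrained group cohomology}

Following Weil \cite{Weil}, we write a first-order deformation of a representation $\rho$ as $\dot\rho(g)=\eta(g)\rho(g)$, where $\eta$ is a cocycle with values in $\mathfrak{g}$:
\begin{align*}
  \eta(gg')=\eta(g)+\Ad_{\rho(g)}\eta(g').
\end{align*}
Infinitesimal conjugation by $\zeta \in \mathfrak{g}$ gives the coboundary $g \mapsto \zeta-\Ad_{\rho(g)}\zeta$. The space $H^1_c$ consists of the cocycles that preserve the constraints to first order, modulo coboundaries. In terms of generators, these cocycles are the solutions of the linearized relations and constraints. At a regular point $H^1_c$ is the tangent space of the character variety, and the derivatives $dr_1$ and $dr_2$ are given by restricting cocycles to $\Sigma$.

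All cohomology below has coefficients in $\mathfrak{g}$ twisted by $\Ad\rho$. Let $m$ be a circle with $\rho(m)$ traceless. Then $\Ad_{\rho(m)}$ is the half-turn about $\rho(m)$, so
\begin{align*}
  H^1(m)=\mathfrak{g}/\rho(m)^\perp \cong \Reals, \qquad \re\dot\rho(m)=-\langle\eta(m),\rho(m)\rangle.
\end{align*}
The derivative of the trace constraint at $m$ is therefore the restriction of $[\eta]$ to $H^1(m)$.

\subsection{Regularity}

\begin{lemma}
\label{lemma:reg-sphere}
At every point of $\Rnat(U_1,A_1)$, the parameterization of Theorem \ref{theorem:equator} identifies $H^1_c$ with the tangent plane of $S^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:rigid}, each class in $H^1_c$ has exactly one representative with $\dot h=\dot c=0$. The only condition left on $\dot\lambda \in T_\lambda SU(2)$ is $\re\dot a=0$. Since $u=0$, equation (\ref{eqn:a}) turns this into $\sigma\dot u=0$; that is, $\dot u=0$.
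\end{proof}

\begin{lemma}
\label{lemma:reg-surface}
The nonabelian locus of $R(T^2,2)$ is a smooth 4-manifold with tangent spaces $H^1_c$.
\end{lemma}

\begin{proof}
The group $\pi_1(\Sigma)$ is free on $A$, $B$, $a$, so the traceless representations are the zeros of $(\re a,\re b):SU(2)^3 \rightarrow \Reals^2$. The derivative of this map sends a cocycle to its class in $H^1(\partial\Sigma) \cong \Reals^2$. Its cokernel thus embeds in $H^2(\Sigma,\partial\Sigma) \cong H^0(\Sigma)^*$, which vanishes at a nonabelian representation. The nonabelian zeros therefore form a transversely cut out 7-manifold, on which $SO(3)$ acts freely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:sphere}]
Theorem \ref{theorem:equator} and Lemma \ref{lemma:reg-sphere} show that $\Rnat(U_1,A_1)$ is a sphere of regular points. By Theorem \ref{theorem:L1}, the map $r_1$ identifies only the poles and takes values in the manifold of Lemma \ref{lemma:reg-surface}, on which $\Phi$ is smooth. Since $\Phi \circ r_1$ is an immersion, so is $r_1$. The tangent planes of the two sheets at the double point span a four-dimensional space, because their images under $d\Phi$ do.
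\end{proof}

\begin{lemma}
\label{lemma:reg-disk}
If $A_2$ is unknotted, then every nonabelian point of $R(U_2,A_2)$ is regular, and $r_2$ is an immersion there. This applies in particular to every point mapping to $L_1^\pi$.
\end{lemma}

\begin{proof}
In the notation of Lemma \ref{lemma:disk}, the only equation is $\re a'=0$. It cuts out $SU(2) \times S^2$ transversely, and $SO(3)$ acts freely on the nonabelian locus, so this locus is regular. Because $\pi_1(\Sigma) \rightarrow \pi_1(U_2-A_2)$ is onto, a cocycle that restricts to a coboundary on $\Sigma$ is a coboundary, so $dr_2$ is injective. The last assertion holds because $L_1^\pi$ is nonabelian.
\end{proof}

\subsection{Transversality}

We now allow $A_2$ to be knotted. We first check that $L_2$ has the expected dimension.

\begin{lemma}
\label{lemma:half}
Suppose that $r_2([\rho_2])$ is nonabelian and that $dr_2$ is injective on $H^1_c(U_2)$ at $[\rho_2]$. Then $\dim H^1_c(U_2)=2$.
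\end{lemma}

\begin{proof}
Let $X$ be the exterior of $A_2$ in $U_2$. Its boundary is the union of $\Sigma$ and an annulus $N$ around $A_2$, and $H^1_c(U_2)$ is the kernel of $H^1(X) \rightarrow H^1(N) \cong \Reals$. Since $H^0(\Sigma)=0$, the group $H^1(X,\Sigma)$ is the kernel of $H^1(X) \rightarrow H^1(\Sigma)$. A class in this kernel vanishes on the meridian, so it lies in $\ker dr_2=0$. By duality, $H^2(X,N) \cong H^1(X,\Sigma)^*=0$. The exact sequence of $(X,N)$ now shows that $H^1(X) \rightarrow H^1(N)$ is onto and that $H^2(X)=0$. As $H^0(X)=H^3(X)=0$, we get $\dim H^1(X)=-3\chi(X)=3$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
By van Kampen's theorem, a constrained representation for $Y$ is a pair of constrained representations for $U_1$ and $U_2$ that agree on $\Sigma$. Take a point $([\rho_1],[\rho_2])$ of the fiber product and fix $\rho_1$. Some conjugate of $\rho_2$ agrees with $\rho_1$ on $\Sigma$. Only one does, because the restriction of $\rho_1$ to $\Sigma$ is nonabelian. This proves the bijection.

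Cocycles are homomorphisms to $\mathfrak{g} \rtimes SU(2)$ lifting $\rho$, so they glue in the same way. Take classes $\xi_i \in H^1_c(U_i)$ with $dr_1(\xi_1)=dr_2(\xi_2)$, and fix a cocycle representing $\xi_1$. Some representative of $\xi_2$ agrees with it on $\Sigma$. Only one does, because $H^0(\Sigma)=0$. Hence
\begin{align*}
  H^1_c(Y) \cong \{(\xi_1,\xi_2) \in H^1_c(U_1) \oplus H^1_c(U_2) \mid dr_1(\xi_1)=dr_2(\xi_2)\}.
\end{align*}
The map $dr_1$ is injective by Theorem \ref{theorem:sphere}, and $dr_2$ is injective by hypothesis, so $H^1_c(Y)$ is the intersection of their images. By Theorem \ref{theorem:sphere} and Lemma \ref{lemma:half}, these images are 2-planes in a four-dimensional space. They meet only in zero if and only if they are transverse.
\end{proof}

\begin{remark}
If $\rho(\lambda_P)=e^{\phi r}$ with $r$ a unit imaginary quaternion, then (\ref{eqn:pert}) says that $\rho(\mu_P)=e^{\epsilon f(\phi)r}$ with $f=\sin$. The proofs need only that $\kappa$ and $\sigma$ are smooth and that $\sigma$ has no zeros. They therefore apply to any smooth, odd, $2\pi$-periodic $f$ with $\epsilon|f|<\pi$ whose only zeros are simple zeros at $\pi\Ints$. This includes the algebraic perturbation of \cite[Section 4.2]{Boozer}, for which $\sigma$ is the constant $\epsilon$.
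\end{remark}

\section{Examples}

We now prove Theorem \ref{theorem:examples}. For a $(1,1)$-knot, $\pi_1(U_2-A_2)$ is obtained from $\pi_1(\Sigma)$ by adding relations. By the gluing argument above, $\Rnat(Y,K)$ is the set of points of $S^2$ at which the holonomies (\ref{eqn:boundary}) satisfy these relations, and $H^1_c(Y)$ is the space of tangent vectors to $S^2$ along which they hold to first order.

\subsection{Unknot in $L(p,q)$}

Glue the solid tori by a map that is the identity on a disk containing both punctures, with the meridian of $U_2$ in the homology class $pA-qB$. The added relations are $ab=1$ and $A^pB^{-q}=1$.

Since $a$ is traceless, the first relation is $a+b=0$. By (\ref{eqn:boundary}) we have $a+b=2\sigma y\qx$, so this relation and its linearization say that $y=0$ and $\dot y=0$. On the circle $y=0$ we have $\lambda=e^{\phi\qx}$, and
\begin{align*}
  A^pB^{-q}=e^{g(\phi)\qx}, \qquad g(\phi)=p(\phi+\pi/2)-q\epsilon\sin\phi.
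\end{align*}
Choose $\epsilon$ with $|q|\epsilon<p$. Then $g'>0$ and $g(\phi+2\pi)=g(\phi)+2\pi p$. So there are exactly $p$ solutions, all nondegenerate. When $4$ divides $p$, two of them are the poles.

\subsection{Simple knot in $L(p,1)$ in homology class $1$}

This knot is a fiber of the circle bundle $L(p,1) \rightarrow S^2$. We use the splitting of \cite[Section 6.3]{Boozer}. The gluing map consists of one Dehn twist along a longitude and $p-1$ twists along a parallel longitude on the other side of a puncture, and the added relation is $B=aA^p$. On the sphere $a^{-1}B=-c=-\qz$, so the relation becomes
\begin{align*}
  A^p=-\qz.
\end{align*}
Any solution in $SU(2)$ commutes with $\qz$. The solutions are therefore the $p$ elements $e^{\theta\qz}$ with $p\theta \equiv -\pi/2 \pmod{2\pi}$. By (\ref{eqn:boundary}), the holonomy $A$ embeds $S^2$ as the set of unit quaternions perpendicular to $\qy$, which contains all $p$ solutions.

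At such a solution, the derivative of $A \mapsto A^p$ multiplies lengths by $p$ along the circle $e^{\Reals\qz}$, and by $|\sin p\theta/\sin\theta| \neq 0$ on the normal plane. It is thus invertible, and all $p$ points are nondegenerate. This completes the proof of Theorem \ref{theorem:examples}.

\appendix

\section{The topology of $R(T^2,2)$}

The following is \cite[Theorem 1.2]{Boozer}. It is not used above. Our treatment of the piece $P_4$ relies on the classical fact that a half-turn about a common perpendicular inverts two rotations at once. The retraction of $P_3$ is Boozer's.

\begin{theorem}
Let $P_3 \subset R(T^2,2)$ be the compact set on which $[A,B]=1$, and let $P_4$ be its complement. Then $P_4$ is dense and is homeomorphic to the complement of the antidiagonal in $S^2 \times S^2$, and $P_3$ deformation retracts onto the pillowcase $T^2/\{\pm 1\}$.
\end{theorem}

\begin{proof}
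If $A$ and $B$ do not commute, then a unique rotation, depending continuously on $(A,B)$, takes $\im B$ and $\im A \times \im B$ to positive multiples of $\qx$ and $\qz$. The pairs normalized in this way are those with
\begin{align*}
  B=e^{\beta\qx}, \quad 0<\beta<\pi, \qquad A \perp \qz, \qquad \re D>0, \quad \text{where } D=-AB\qz.
\end{align*}
Given any $D \in SU(2)$ with $\re D>0$, the element $A=De^{\beta\qx}\qz$ is perpendicular to $\qz$ exactly when $\cot\beta=\langle D,\qx\rangle/\re D$. So $D$ identifies the normalized pairs with an open hemisphere. Conjugation by $\qz$ inverts $A$ and $B$, whence $[A,B]=-D^2$. The commutator is therefore a homeomorphism from the normalized pairs to $SU(2)-\{1\}$. It follows that $P_4$ is homeomorphic to the space of traceless pairs $(a,b)$ with $ab \neq 1$; that is, with $b \neq -a$.

Every point of $P_3$ has a representative
\begin{align*}
  A=e^{\alpha\qx}, \qquad B=e^{\beta\qx}, \qquad a=-b=\sin\gamma\,\qx+\cos\gamma\,\qz, \qquad |\gamma| \leq \pi/2.
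\end{align*}
With $\alpha$ and $\beta$ taken modulo $2\pi$, the only ambiguities are $(\alpha,\beta,\gamma) \sim (-\alpha,-\beta,-\gamma)$ and that $\gamma$ is arbitrary when $A$ and $B$ are both central. Scaling $\gamma$ to zero respects both and retracts $P_3$ onto $T^2/\{\pm 1\}$.

The points at which $a$ and $B$ do not commute are dense in $P_3$. At such a point put $g_\tau=\exp(\tau\im(B^{-1}a))$. This commutes with $B^{-1}a$, so
\begin{align*}
  [g_\tau A,B]\,a=g_\tau Bg_\tau^{-1}B^{-1}a=g_\tau ag_\tau^{-1}.
\end{align*}
Hence $(g_\tau A,\,B,\,a,\,g_\tau a^{-1}g_\tau^{-1})$ is a path in $R(T^2,2)$ through the given point. For small $\tau \neq 0$ the element $g_\tau$ does not commute with $a$, so the path lies in $P_4$. Thus $P_4$ is dense.
\end{proof}

\end{document}
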